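# Summing norms and eigenvalues on operator spaces: the sharp form of Junge's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All spaces are complex. Let $E$ be an operator space, $F$ a Banach space and $T:E\to F$ a bounded operator. For $x_1,\dots,x_k\in E$ put
$$\|(x_j)\|_{cb}=\Big\|\sum e_j\otimes x_j\Big\|_{\ell_1^k\otimes_{\min}E}=\sup\Big\|\sum a_j\otimes x_j\Big\|_{\min},$$
where the supremum runs over Hilbert space contractions $a_j$. Define
$$\psi_T(n)=\sup\Big\{\sum_{j\le n}\|Tx_j\|:\|(x_j)\|_{cb}\le1\Big\},\qquad \Delta_T(n)=\sup_{\dim G\le n}\ \sup_k\ \psi_{T|_G}(k).$$

Call $A=TPR$ *admissible* if $R:F\to C(K)$ is a contraction and $P:C(K)\to E$ is a complete contraction. Let $\Lambda_T(n)=\sup|\lambda_n(A)|$ over admissible $A$. Eigenvalues are listed by decreasing modulus, with algebraic multiplicity. To avoid compactness assumptions, an expression in the first $n$ eigenvalues means its supremum over restrictions to invariant subspaces of dimension at most $n$. For $T=\mathrm{id}_E$ we write $\psi_E,\Delta_E,\Lambda_E$.

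A *growth function* is a nonzero, nondecreasing, concave function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi(t)=o(t)$ at infinity. Consider the conditions

- **(i)** $\Delta_T(n)=O(\varphi(n))$;
- **(ii)** $\psi_T(n)=O(\varphi(n))$;
- **(iii)** $\sum_{j\le n}|\lambda_j(A)|=O(\varphi(n))$, uniformly over admissible $A$.

Clearly (i) implies (ii). Also (iii) implies (i): if $Pe_j=x_j$ and $R$ is given by norming functionals of the $Tx_j$, then $\sum\|Tx_j\|=\operatorname{tr}(TPR)$.

"The case $q$" means $\varphi(n)=n^\alpha$ with $\alpha=1-1/q$. For $q>1$, condition (iii) then says $\Lambda_T(n)=O(n^{-1/q})$.

### Previous results

The main theorem of Junge [J1] states that (i)–(iii) are equivalent for $2<q<\infty$, with constant $O((\frac12-\frac1q)^{-1})$. It has a fourth condition, in which $R$ is a complete contraction $\min(F)\to B(\mathcal H)$. Our results cover that condition too. Such maps are admissible by Wittstock's extension theorem, and our admissible examples factor through diagonal matrix algebras.

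The best further results that I know are these.

- Junge's generalized Maurey theorem [J2] treats non-power growth under a $q$-convexity assumption with $q>2$.
- The implication (ii)⇒(iii) fails for $1<q\le2$, as noted in [J1], which credits König for $q=2$. At $q=2$, optimizing Junge's constant gives $\Lambda_T(n)=O(\log n/\sqrt n)$. The known examples, weakly singular kernels, reach $\sqrt{\log n/n}$; see [CJK].
- For the identity of a Banach space, that is, for minimal $E$, the equivalence does hold at $q=2$ [J3].
- For $q<2$, [J1, Theorem 3] gives eigenvalue estimates when $E$ is a subspace of the dual of an exact space.
- For minimal $E$, Szarek [Sz] showed that $O(n\log n)$ vectors compute $\Delta_T(n)$ up to a constant. The sparsification theorem of Reis and Rothvoss [RR], applied to the span of the sequences $(\operatorname{Re}y(x_j))_j$, $y\in E^*$, and $(\|Tx_j\|)_j$, improves this to $\Delta_T\le C\psi_T$.

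### New results

Put $H_\varphi(n)=\sum_{k\le n}\varphi(k)k^{-3/2}$.

**Theorem 1 (the optimal estimate for every growth rate).**

(a) For every $T$ and every admissible $A$,
$$\Big(\sum_{j\le n}|\lambda_j(A)|^2\Big)^{1/2}\le16\,H_{\psi_T}(n).$$

(b) For every growth function $\varphi$ there is one operator $T$ on a commutative $C^*$-algebra such that, for all $n$,
$$\psi_T(n)\le\Delta_T(n)\le\varphi(n),\qquad \Lambda_T(n)\ge\frac{H_\varphi(n)}{200\sqrt n}.$$

Consequently, **(i)–(iii) are equivalent for all $T$ if and only if $H_\varphi(n)=O(\varphi(n)/\sqrt n)$.**

This contains Junge's theorem. It also shows that his constant has the optimal order as $q\downarrow2$, and that the exact rate at $q=2$ is $\log n/\sqrt n$.

For general operators no summing condition gives decay faster than $n^{-1/2}$. For identities one can do better, without any exactness assumption.

**Theorem 2 (identities, $q<2$).**

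(a) For every operator space $E$ and every completely bounded $A:\min(E)\to E$,
$$\sum_{j\le n}|\lambda_j(A)|\le2\,\psi_E(n)^2\,\|A\|_{cb}.$$
In particular $\Delta_E(n)\le2\psi_E(n)^2$. In the case $q$, condition (ii) implies $\Lambda_E(n)=O(n^{1-2/q})$, which beats $n^{-1/2}$ for $q<4/3$.

(b) This inequality is sharp. For $0\le\alpha\le\frac12$ and every $n$ there is an $n$-dimensional $E$ with $\psi_E(k)\le22k^\alpha$ for all $k$ and $\|\mathrm{id}:\min(E)\to E\|_{cb}\le2n^{1-2\alpha}$.

(c) A polynomial loss is necessary even for admissible maps. For $0<\alpha<\frac12$ and arbitrarily large $n$ there is an $E$ with $\psi_E(k)\le Ck^\alpha$ for all $k$ and $\Lambda_E(n)\ge c_\alpha n^{\alpha-1+\alpha(1/2-\alpha)}$.

The last two theorems show that the Banach space results of [Sz], [RR] and [J3] quoted above fail for operator spaces.

**Theorem 3 (few vectors do not suffice).**

(a) For every $\varepsilon>0$ there is $\delta>0$ such that, for arbitrarily large $n$, some $T\ne0$ satisfies $\psi_T(\lfloor n^{1+\delta}\rfloor)\le\varepsilon\Delta_T(n)$.

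(b) For every $1<q\le2$ there is an operator satisfying (ii) but not (i).

**Theorem 4 (identities, $q=2$).** There is an operator space $E$ with
$$\psi_E(n)\le15\sqrt n,\qquad \Lambda_E(n)\asymp\frac{\log(n+1)}{\sqrt n},\qquad \sup_n\frac{\Delta_E(n)}{\sqrt n}=\infty .$$

Thus, for identities, (ii)⇒(iii) holds with uniform constants exactly when $q=1$ or $q>2$. I do not determine the optimal rate of $\Lambda_E$ for $1<q<2$, nor the largest possible gap between $\psi_T$ and $\Delta_T$.

## 2. Tools

The sequence $\psi_T(k)$ is nondecreasing, and $\psi_T(k)/k$ is nonincreasing by averaging over subfamilies. An Auerbach basis gives $\Delta_T(n)\le n\|T\|$. On $C(K)$ we have $\|(f_j)\|_{cb}=\|\sum|f_j|\|_\infty$.

Let $\pi_2$ be the 2-summing norm and $\pi_2^{(n)}$ its version with $n$ vectors. We use two classical theorems:

- $(\sum|\lambda_j(B)|^2)^{1/2}\le\pi_2(B)$ [Pie];
- $\pi_2(u)\le\sqrt2\,\pi_2^{(n)}(u)$ if $u$ has rank at most $n$ [TJ].

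A pointwise bounded family of linear maps $v$ into $C^*$-algebras *defines* an operator space through the matrix norms $\sup_v\|(\mathrm{id}\otimes v)x\|$, after factoring out the common kernel.

On a matrix algebra, $\tau$ is the normalized trace and $\|\cdot\|_1,\|\cdot\|_2$ are the associated norms. The functional $\bar a\otimes b\mapsto\tau(a^*b)$ is a state. Taking as coefficients the conjugates of the polar unitaries of the $vx_j$, we get
$$\sum_j\|vx_j\|_1\le\|(x_j)\|_{cb}\quad\text{for every complete contraction }v:E\to M_D.\tag{1}$$

Let $\gamma_1,\dots,\gamma_k$ be anticommuting, traceless, Hermitian unitary matrices. Put $\gamma(x)=\sum x_i\gamma_i$, and write $|x|$ for the Euclidean norm. Since $\gamma(x)^*\gamma(x)+\gamma(x)\gamma(x)^*=2|x|^2$,
$$\|\gamma(x)\|\le\sqrt2|x|,\qquad |x|/\sqrt2\le\|\gamma(x)\|_1\le\|\gamma(x)\|_2=|x|.\tag{2}$$

## 3. Proof of Theorem 1

### The upper bound

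The argument is a quantitative form of Maurey's comparison of $(q,1)$- and $(q,2)$-summing norms. Write $\psi=\psi_T$, $H=H_\psi$ and $S=TP$. Since $\psi(k)/k$ is nonincreasing,
$$\psi(m)/\sqrt m\le H(m),\qquad H(2m)\le2H(m).$$

We claim that if $f_1,\dots,f_m\in C(K)$ and $\sum|f_j|^2\le1$, then
$$\sum_{j\le m}\|Sf_j\|\le4\sqrt m\,H(m).\tag{3}$$
Choose norming functionals $y_j$ for the $Sf_j$. Write the variation of $S^*y_j$ as $h_j\nu$, with one positive measure $\nu$. The Riesz representation theorem gives, for every index set $J$,
$$\int\max_{j\in J}h_j\,d\nu=\sup\Big\{\Big|\sum_{j\in J}y_j(Sg_j)\Big|:\sum|g_j|\le1\Big\}\le\psi(|J|).$$

Let $h_1^*\ge\dots\ge h_m^*$ be the pointwise rearrangement. A sample of $\lceil m/r\rceil$ independent uniform indices meets a given set of $r$ indices with probability greater than $1/2$. Hence $\int h_r^*\,d\nu\le2\psi(\lceil m/r\rceil)$. The triangle inequality in $\ell_2^m$ gives $(\sum h_j^2)^{1/2}\le\sum_r(\sqrt r-\sqrt{r-1})h_r^*$. Therefore
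$$\begin{aligned}\sum\|Sf_j\|&\le\int\Big(\sum h_j^2\Big)^{1/2}d\nu\le\int_0^m\psi\big(\min(m,\lceil m/t\rceil)\big)\frac{dt}{\sqrt t}\\&=2\sqrt m\Big[\sum_{k=2}^m\Big(\frac1{\sqrt{k-1}}-\frac1{\sqrt k}\Big)\psi(k)+\frac{\psi(m)}{\sqrt m}\Big].\end{aligned}$$
Since $(k-1)^{-1/2}-k^{-1/2}\le k^{-3/2}$, this proves (3).

Now take $n$ functions with $\sum|f_j|^2\le1$. Discard those with $Sf_j=0$ and put $\sigma^2=\sum\|Sf_j\|^2$. Replace $f_j$ by $m_j=\lceil n\|Sf_j\|^2/\sigma^2\rceil$ copies of $f_j/\sqrt{m_j}$. This produces at most $2n$ functions, so (3) gives
$$\sqrt n\,\sigma\le\sum\sqrt{m_j}\,\|Sf_j\|\le8\sqrt{2n}\,H(n).$$
Thus $\pi_2^{(n)}(SR)\le8\sqrt2H(n)$. Applying the two classical theorems to the restriction of $SR$ to an invariant subspace of dimension at most $n$ proves (a).

### The lower bound

The piecewise linear interpolant of $\varphi$ at $0,1,2,4,\dots$ has slopes decreasing to zero. It therefore has the form
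$$\varphi_0(t)=\sum_{j\ge0}a_j\min(t,2^j),\qquad a_j\ge0,$$
and $\varphi/2\le\varphi_0\le\varphi$ on $[1,\infty)$.

Let $E=\ell_\infty(\mathbb N_0;L_\infty[0,1])$, and let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$. Let $T$ be the canonical map into the Banach space generated by the seminorm
$$\|Tf\|=\sum_ja_jp_j(f),\qquad p_j(f)=\max_{I\in\mathcal D_j}2^j\int_I|f_j|.$$
Suppose that $\sum_i|f^i|\le1$ and that the $f^i$ span at most $n$ dimensions. Then $\sum_ip_j(f^i)\le2^j$, and also $\sum_ip_j(f^i)\le\sum_i\|f^i\|\le n$. Hence $\Delta_T\le\varphi_0\le\varphi$.

Fix $n$, and put $a=\sum_{2^j\ge n}a_j$ and $B=\sum_{2^j<n}a_j2^{j/2}$. Since $\sum_{k\le n}\min(k,2^j)k^{-3/2}\le4\min(n,2^j)^{1/2}$,
$$H_\varphi(n)\le8(a\sqrt n+B).\tag{4}$$
For each of the two terms we construct a matrix $RTP$. It has the same nonzero eigenvalues as $TPR$.

*The term $a$.* For $2^j\ge n$ choose distinct intervals $I_{j1},\dots,I_{jn}\in\mathcal D_j$. Put $Pe_i=(1_{I_{ji}})_{2^j\ge n}$ and $(RTf)_i=\sum_{2^j\ge n}a_j2^j\int_{I_{ji}}f_j$. Then $\|R\|\le1$ and $RTP=a\,\mathrm{id}$ on $\ell_\infty^n$.

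*The term $B$.* Assume $B>0$. For $2^j<n$ put
$$m_j=\lfloor4na_j2^{-j/2}/B\rfloor,\qquad N=\sum_j2^jm_j,\qquad\lambda=\frac{B\sqrt N}{4n}.$$
Then $2n\le N\le4n$. Omit the levels with $m_j=0$, and cut every $I\in\mathcal D_j$ into $m_j$ equal cells. Let $P:\ell_\infty^N\to E$ send the unit vectors to the indicators of these cells, each placed in its own coordinate $j$.

Form a random $N\times N$ matrix $M$ with independent rows and with columns indexed by the cells. In a given row, choose for each $j$ a uniform $I\in\mathcal D_j$. Put $\pm\lambda\sqrt{2^j/N}$, with independent signs, on the cells of $I$, and put zero on the other cells of level $j$.

The level-$j$ part of a row has $\ell_1$-norm $m_j\lambda\sqrt{2^j/N}\le a_j$. So applying $M$ to the cell averages of $f$ defines a contraction $R$, and $RTP=M$.

Every row has Euclidean norm $\lambda$. Its entries are uncorrelated, with second moment $\lambda^2/N$. Hence
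$$\mathbb E|\det M|^2=N!\,(\lambda^2/N)^N\ge e^{-N}\lambda^{2N}.$$
Fix an $M$ attaining this bound, and let $t_i=|\lambda_i(M)|^2/\lambda^2$. Schur's inequality gives $\sum t_i\le N$, so $\prod_{i<n}t_i\le e^N$. Consequently $e^{-N}\le e^Nt_n^{N-n+1}$, and $t_n\ge e^{-4}$. This means $|\lambda_n(M)|\ge B/(21\sqrt n)$.

By (4), one of the two matrices has $n$ eigenvalues of modulus at least $H_\varphi(n)/(200\sqrt n)$. Its order is at most $4n$, which we use in Section 6. This proves (b).

The final assertion follows from (a), Cauchy–Schwarz and (b). ∎

## 4. Proof of Theorem 2

### Part (a)

We use two standard facts about the operator Hilbert space [P1, Chapter 7]. The first is Haagerup's inequality
$$\Big\|\sum a_j\otimes x_j\Big\|^2\le\Big\|\sum a_j\otimes\bar a_j\Big\|\,\Big\|\sum x_j\otimes\bar x_j\Big\|.$$
The second is that $\|\sum x_j\otimes\bar x_j\|$ does not increase when a scalar contraction matrix is applied to the family $(x_j)$.

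The first fact gives $\|(\sigma_iz_i)\|_{cb}\le\|\sum z_i\otimes\bar z_i\|^{1/2}$ for $|\sigma|\le1$. Optimizing over $\sigma$,
$$\sum_{i\le n}\|z_i\|^2\le\psi_E(n)^2\Big\|\sum z_i\otimes\bar z_i\Big\|.$$
Let $G$ be an $A$-invariant subspace of dimension at most $n$, and put $\kappa=2\psi_E(n)^2$. For any finite family in $G$, apply $\pi_2\le\sqrt2\pi_2^{(n)}$ to the map $e_j\mapsto x_j$ on $\ell_2$. With the second fact this yields
$$\sum_j\|x_j\|^2\le\kappa\Big\|\sum_jx_j\otimes\bar x_j\Big\|.\tag{5}$$
These two steps follow [J1] and [P2], respectively.

By (5), the convex hull of $\{x\otimes\bar x:x\in G,\ \|x\|=1\}$ misses the open ball of radius $1/\kappa$ in $G\otimes_{\min}\bar G$. Separation gives a functional $\beta$ with $\|\beta\|\le\kappa$ and $\operatorname{Re}\beta(x\otimes\bar x)\ge\|x\|^2$. The map $x\otimes\bar y\mapsto y\otimes\bar x$ is a conjugate-linear isometry, so we may replace $\beta$ by its Hermitian part. Then $\langle x,y\rangle=\beta(x\otimes\bar y)$ is an inner product whose norm dominates the norm of $G$.

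Choose an orthonormal basis $(e_j)$ in which $A|_G$ is triangular. Then $\langle Ae_j,e_j\rangle=\lambda_j$, and $\sum|y(e_j)|^2\le1$ for all $y\in B_{G^*}$. For unimodular $\zeta_j$, the tensor $\sum\zeta_je_j\otimes\bar e_j$ therefore has injective Banach norm at most $1$. This is its norm in $\min(G)\otimes_{\min}\bar G$. With suitable $\zeta_j$,
$$\sum|\lambda_j|=\beta\Big(\sum\zeta_jAe_j\otimes\bar e_j\Big)\le\kappa\|A\|_{cb}.$$
Admissible maps are complete contractions $\min(E)\to E$. The remaining assertions follow, using the trace identity of Section 1 for $\Delta_E$.

### Matrix Riesz products

Let $\Omega=\{\pm1\}^{d\times s}$ with the uniform measure. For each $l\le d$ take Hermitian matrices $t_{l1},\dots,t_{ls}$ such that $1,t_{l1},\dots,t_{ls}$ are orthonormal for $\tau$ and $\|\sum_ix_it_{li}\|\le3|x|$. The $\gamma_i$ are an example. Let different $l$ act on different tensor factors, and define
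$$w(x)=\sum_{l,i}x_{li}t_{li},\qquad \Pi f=\mathbb E_\omega\, f(\omega)\prod_l\Big(1+\frac1{3\sqrt s}\sum_i\omega_{li}t_{li}\Big).$$
The map $\Pi$ is unital and positive on $C(\Omega)$, hence completely contractive. Moreover,
$$\Pi\Big(\sum x_{li}\omega_{li}\Big)=\frac{w(x)}{3\sqrt s},\qquad\|w(x)\|\le3\sqrt d\,|x|,\qquad\|w(x)\|_1\ge|x|/5.\tag{6}$$
To see the last inequality, first let $x$ be real. Then $w(x)$ is a sum of independent centred variables, each bounded by three times its $L_2$-norm. So $\tau(w(x)^4)\le9|x|^4$, and Hölder's inequality gives $\|w(x)\|_1\ge|x|/3$. For complex $x$, use the larger of its real and imaginary parts.

### Part (b)

For $k\le n$ take $d=\lceil k^{2\alpha}\rceil$ and $s=\lceil k^{1-2\alpha}\rceil$. Let $v_k$ be the restriction of $w/(3\sqrt d)$ to $\ell_2^k\subset\ell_2^{ds}$. The map $x\mapsto\sum x_{li}\omega_{li}$ from $\ell_2^k$ to $C(\Omega)$ has norm at most $\sqrt k$. So (6) gives
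$$\|v_k\|\le1,\qquad\|v_kx\|_1\ge\frac{|x|}{22k^\alpha},\qquad\|v_k\|_{cb(\min\ell_2^k)}\le\sqrt{sk/d}\le2n^{1-2\alpha}.$$

Define $E$ on $\ell_2^n$ by the norm-one functionals and all maps $v_kQ$, where $k\le n$ and $Q:\ell_2^n\to\ell_2^k$ is a contraction. Then $E$ is isometric to $\ell_2^n$, and the bound on the identity holds. Given $k$ vectors, choose $Q$ into $\ell_2^{\min(k,n)}$ isometric on their span. Then (1) gives $\psi_E(k)\le22k^\alpha$.

### Part (c)

Take $d$ large, $s=\lceil(2d)^{1/\alpha}/d\rceil$ and $n=ds$. Then $2d\le n^\alpha\le4d$.

Choose the families $(t_{li})_i$ successively so that
$$\Big\|\sum_ia_i\otimes t_{li}\Big\|\le3\Big(\sum\|a_i\|^2\Big)^{1/2}\tag{7}$$
for all $a_i$ in the tensor product of the preceding matrix algebras. This is possible by the theorem of Haagerup and Thorbjørnsen [HT]. For independent normalized GUE matrices and fixed matrix coefficients, the left side converges almost surely to its free semicircular counterpart, which satisfies (7) with constant $2$. The convergence is uniform on the unit ball of the finite-dimensional coefficient space. Orthonormalization changes the matrices by $o(1)$.

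For $f\in C(\Omega)$, let $f_r$ be its orthogonal projection onto the span of the monomials in $r$ variables from distinct rows. This span has dimension at most $n^r$. Put
$$Jf=\sum_{r=0}^dn^{r(\alpha-1/2)}f_r,\qquad J'f=s^{\alpha-1/2}f_1,\qquad h(f)=\|Jf\|_2,\qquad p(f)=\|J'f\|_2.$$
Iterate (7) for each set of $r$ rows, and apply Cauchy–Schwarz over these sets. Since $(d/s)^{1/2}\le\frac12n^{\alpha-1/2}$, we get
$$\|\Pi f\|\le\sum_r(d/s)^{r/2}\|f_r\|_2\le2h(f).$$

Define $E$ on $C(\Omega)$ by $\Pi$, the maps $k^{-\alpha}\gamma QJ$ for all $k$, and the maps $k^{-\alpha}\gamma QJ'$ for $k\le s$. Here $Q:L_2(\Omega)\to\ell_2^k$ runs over all contractions. Then
$$\max(p,h)\le\|\cdot\|_E\le2\max(p,h).$$

Let $\|(f^j)_{j\le k}\|_{cb}\le1$. By (1) and (2), $\sum h(f^j)\le\sqrt2k^\alpha$, and the same holds for $p$ if $k\le s$. For $k>s$, note that $|f_0|=|\tau(\Pi f)|\le\|\Pi f\|_1$. Also $s^{\alpha-r/2}\le n^{r(\alpha-1/2)}$ for $r\ge2$, because $n^{1-\alpha}\le s\le n$. So (6) gives
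$$p(f)\le15s^\alpha\|\Pi f_1\|_1\le15s^\alpha\Big(2\|\Pi f\|_1+\Big\|\sum_{r\ge2}\Pi f_r\Big\|_2\Big)\le30s^\alpha\|\Pi f\|_1+15h(f).$$
Summing and using (1) proves $\psi_E(k)\le Ck^\alpha$.

Any $V:L_2(\Omega)\to\ell_2^k$ has the form $Vf=\mathbb Ef\xi$ with $\mathbb E|\xi|\le\|V\|_{HS}$. Hence $\gamma V$ has cb-norm at most $\sqrt2\|V\|_{HS}$ on $C(\Omega)$. The $i$-th singular value of $J$ is at most $(i/2)^{\alpha-1/2}$, so $\|QJ\|_{HS}\le k^\alpha/\sqrt\alpha$. Also $\|QJ'\|_{HS}\le k^\alpha$ for $k\le s$. Thus the canonical map $P:C(\Omega)\to E$ has $\|P\|_{cb}\le\sqrt{2/\alpha}$.

Finally, $R=n^{-1/2}J':E\to C(\Omega)$ is a contraction. The map $PR$ has the eigenvalue $d^{1/2-\alpha}n^{\alpha-1}$ with multiplicity $n$. Since $d\ge n^\alpha/4$, this proves (c). ∎

## 5. Proof of Theorem 3

The construction combines spin systems with prescribed commutation signs, as used by Speicher and Biane, with the grid of "number on the forehead" communication problems.

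Let $r=2^d$, $m\ge r$ and $\Sigma=\{+,-\}^d$. The grid $\Omega=\{1,\dots,m\}^\Sigma$ has $M=m^r$ points. Its set $\mathcal L$ of axis-parallel lines has $n=rm^{r-1}$ elements. Let $x_\omega\in\mathbb C^{\mathcal L}$ be the indicator of the $r$ lines through $\omega$.

Give $E=\operatorname{span}\{x_\omega\}$ the quotient operator space structure induced by $u:\ell_\infty(\Omega)\to E$, $ue_\omega=x_\omega/M$. Define
$$T:E\to\ell_\infty(\Omega),\qquad(Tz)(\omega)=\frac1r\sum_{\ell\ni\omega}z_\ell .$$
Since $\|Tx_\omega\|=1$, the family $(ue_\omega)$ shows that $\Delta_T(n)\ge1$.

**Lemma 5.** For all $k$,
$$\psi_T(k)\le\min\big(rk/n,\ 2\sqrt{k/n},\ r^{-1/2}+k/M,\ 1\big).$$

*Proof.* Let $\|(z_j)_{j\le k}\|_{cb}\le1$. Every linear map $\phi:E\to M_D$ satisfies
$$\sum_j\|\phi z_j\|_1\le\mathbb E_\omega\|\phi x_\omega\|_1.\tag{8}$$
Indeed, choose unitaries $a_j$ with $\tau(a_j\phi z_j)=\|\phi z_j\|_1$. By the definition of the quotient, $\sum a_j\otimes z_j=\mathbb E_\omega\, b_\omega\otimes x_\omega$ for some contractions $b_\omega$. Now apply $a\otimes z\mapsto\tau(a\,\phi z)$.

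Choose $S\subset\Omega$ with $|S|\le k$ such that every $|Tz_j|$ attains its maximum on $S$.

The number $(Tx_{\omega'})(\omega)$ equals $1$ if $\omega'=\omega$. It equals $1/r$ at the other $r(m-1)$ points on lines through $\omega$, and $0$ elsewhere. Its mean over $\omega'$ is $r/n$. So $\|T\|\le r/n$, which gives the first bound. Its mean square is at most $2/n$. Applying (8) and (2) to $\phi z=\gamma((Tz)|_S)$ gives the second bound.

For the other two bounds, let $\omega_i^\pm$ be the restriction of $\omega$ to the half-cube $\Sigma_i^\pm=\{\sigma:\sigma_i=\pm\}$. For each $i$, identify $\omega$ with the pair $(\omega_i^+,\omega_i^-)$. Take one tensor factor $M_2$, with Pauli matrices $X,Z$, for each triple $(i,\pm,a)$ with $a\in\{1,\dots,m\}^{\Sigma_i^\pm}$. Put
$$g_i^+(a)=X_{i,+,a},\qquad g_i^-(b)=X_{i,-,b}\prod_{a:(a,b)\in S}Z_{i,+,a}.$$
These are Hermitian unitaries. The matrices $g_i^+(\omega_i^+)$ and $g_i^-(\omega_i^-)$ anticommute if $\omega\in S$ and commute otherwise.

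If $\ell$ is the line through $\omega$ along which the coordinate $-\sigma$ varies, put
$$U_\ell=\prod_{i=1}^dg_i^{\sigma_i}(\omega_i^{\sigma_i}).$$
The half-cubes $\Sigma_i^{\sigma_i}$ have union exactly $\Sigma\setminus\{-\sigma\}$. So $U_\ell$ depends only on $\ell$, and the positions of its $X$ factors determine $\ell$. Hence the $U_\ell$ are orthonormal for $\tau$.

For $\phi z=\sum z_\ell U_\ell$ we have
$$\phi x_\omega=\prod_{i=1}^d\big(g_i^+(\omega_i^+)+g_i^-(\omega_i^-)\big),$$
and different $i$ act on different tensor factors. If $\omega\notin S$, each factor has modulus $1+g_i^+g_i^-$, so $\|\phi x_\omega\|_1=1$. If $\omega\in S$, then $W_\omega=r^{-1/2}\phi x_\omega$ is unitary, and
$$\|\phi z\|_1\ge|\tau(W_\omega^*\phi z)|=\sqrt r\,|(Tz)(\omega)|.$$
Therefore (8) gives
$$\sum_j\|Tz_j\|\le r^{-1/2}\,\mathbb E_\omega\|\phi x_\omega\|_1\le\min(r^{-1/2}+k/M,\,1).\qquad∎$$

**Part (a).** Fix $r$ with $2r^{-1/2}\le\varepsilon$ and put $\delta=1/r$. As $m\to\infty$ we have $n^{1+\delta}=o(M)$, so Lemma 5 gives the claim.

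**Part (b).** Take $m=r^2$. Then $\psi_T(k)\le\theta_r(k/n)$ for the concave function
$$\theta_r(t)=\min\big(rt,\ 2\sqrt t,\ r^{-1/2}+t/r,\ 1\big).$$
Outside $I_r=(r^{-3},r^{-1/2})$ we have $\theta_r(t)\le2r^{-1/4}\sqrt t$. To check this, use the first entry for $t\le r^{-3}$, the third for $r^{-1/2}\le t\le r$, and the fourth for $t\ge r$.

Let $0<\alpha\le\frac12$. Since $\theta_r\le\theta_r^{2\alpha}$, we get $\theta_r(t)\le2t^\alpha$ everywhere, and $\theta_r(t)\le2r^{-\alpha/2}t^\alpha$ outside $I_r$. For $r_l=2^{6^l}$ the intervals $I_{r_l}$ are disjoint. Hence
$$\sum_l\theta_{r_l}(t)\le C_\alpha t^\alpha .$$

Let $T_l,n_l$ be the operator and dimension bound belonging to $r_l$. Fix $L$, and let $n=N_ln_l$ be a common multiple of $n_1,\dots,n_L$. Let $T_l'$ be $N_l^{-1}$ times the direct sum of $N_l$ copies of $T_l$, with $\ell_\infty$-sums on both sides. Assign each vector to a block in which its image is largest. Concavity then gives $\psi_{T_l'}(k)\le\theta_{r_l}(k/n)$.

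Let $T^{(L)}=C_\alpha^{-1}n^\alpha\bigoplus_{l\le L}T_l'$, acting from the $\ell_\infty$-sum to the $\ell_1$-sum. Its domain has dimension at most $Ln$. The families $(ue_\omega)$ from all blocks together still have cb-norm at most $1$. Thus
$$\psi_{T^{(L)}}(k)\le k^\alpha\ \text{ for all }k,\qquad\Delta_{T^{(L)}}(Ln)\ge C_\alpha^{-1}L^{1-\alpha}(Ln)^\alpha.\tag{9}$$
Choose $L_i$ with $L_i^{1-\alpha}\ge4^i$. Then $\bigoplus_i2^{-i}T^{(L_i)}$, again from the $\ell_\infty$-sum to the $\ell_1$-sum, satisfies (ii) but not (i). ∎

## 6. Proof of Theorem 4

We turn the operator examples into identities.

Let $E_b\subset B(\mathcal H_b)$ and $c_b\ge0$ for $b\le N$. On the $\ell_\infty$-sum of the $E_b$ define
$$\Phi_cx=\sum_bc_b\,\gamma_b\otimes x_b^{[b]},$$
where $[b]$ means acting on the $b$-th factor of $\bigotimes_b\mathcal H_b$. Clearly $\|\Phi_c\|_{cb}\le\sum c_b$.

**Lemma 6.** We have $\|\Phi_cx\|^2\le2\sum c_b^2\|x_b\|^2$. For all $x^1,\dots,x^k$ and every partition $(I_b)$ of $\{1,\dots,k\}$,
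$$\sum_bc_b\|(x_b^j)_{j\in I_b}\|_{cb}\le2\|(\Phi_cx^j)_{j\le k}\|_{cb}.$$

*Proof.* The mixed terms cancel in $(\Phi_cx)^*\Phi_cx+\Phi_cx(\Phi_cx)^*$. This proves the first inequality.

For the second, fix contractions $a_j$ on $\ell_2$ and states $\rho_b$ on $B(\ell_2\otimes\mathcal H_b)$. Put $\tilde a_j=\bar\gamma_b\otimes a_j^{[b]}$ for $j\in I_b$. Evaluate $\sum\tilde a_j\otimes\Phi_cx^j$ in the product of the $\rho_b$ and the state $\bar a\otimes a'\mapsto\tau(a^*a')$. Since the $\gamma_b$ are orthonormal, the value is
$$\sum_bc_b\,\rho_b\Big(\sum_{j\in I_b}a_j\otimes x_b^j\Big).$$
Optimize each block separately, absorbing a phase into its $a_j$. The numerical radius is at least half the norm, so the claim follows. ∎

**Lemma 7.** Let $T_0:E_0\to F_0$ satisfy $\psi_{T_0}(k)\le\sqrt k$ for all $k$. Let $\dim E_0=m$, $N\ge m^4$ and $X=\ell_\infty^N(E_0)$. There is an operator space $E$ on the vector space $X$ such that $\mathrm{id}:X\to E$ is completely contractive and
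$$\|x\|_E\ge p(x):=N^{-1/2}\max_b\|T_0x_b\|,\qquad\psi_E(k)\le5\sqrt k .$$

*Proof.* Let $e_i^*$ be the coordinate functionals of an Auerbach basis of $E_0$. Define $E$ by three kinds of maps:

1. the column vector $Jx=(Nm)^{-1/2}(e_i^*(x_b))_{b,i}$, whose norm we call $h(x)$;
2. the maps $k^{-1/2}\sum_{j\le k}y_j(x)\gamma_j$, where $k\le N$ and the $y_j$ are functionals with $|y_j|\le p$;
3. the maps $\Phi_c$ with $\sum c_b\le1$ and $\max c_b\le m/N$.

All are completely contractive on $X$. For the second kind this holds because $\|y_j\|_{X^*}\le N^{-1/2}$.

Since $\sum\|x_b\|^2\le Nm^2h(x)^2$, Lemma 6 and $N\ge m^4$ give $\|\Phi_cx\|\le\sqrt2h(x)$. With (2), this yields $p\le\|\cdot\|_E\le\sqrt2(p+h)$.

Let $\|(x^j)_{j\le k}\|_{cb}\le1$ in $E$. Testing the first map with the matrix units $e_{j1}$ gives $\sum h(x^j)^2\le1$. So $\sum h(x^j)\le\sqrt k$.

If $k\le N$, choose $y_j$ with $y_j(x^j)=p(x^j)$. Then (1) and (2) give $\sum p(x^j)\le\sqrt{2k}$.

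If $k>N$, partition the indices into sets $I_b$ according to a block that attains $p(x^j)$. Put $c_b=\psi_{T_0}(|I_b|)/\sqrt{kN}$. Then $\sum c_b\le1$ by Cauchy–Schwarz, and $c_b\le m/N$ because $\psi_{T_0}\le m$. Lemma 6 gives
$$\sum_jp(x^j)\le\sqrt k\sum_bc_b\|(x_b^j)_{j\in I_b}\|_{cb}\le2\sqrt k .$$
Hence $\psi_E(k)\le3\sqrt{2k}\le5\sqrt k$. ∎

We apply Lemma 7 to two sequences of operators.

*Large eigenvalues.* Take the matrix $T_0$ on $\ell_\infty^m$, $m\le4n$, constructed in Section 3 for $\varphi(t)=\sqrt t$. Let $N=(4n)^4$. Use $P=\mathrm{id}:X\to E$ and the contraction $R=N^{-1/2}\bigoplus T_0:E\to X$. This gives
$$\Lambda_E(Nn)\ge\frac{\log(n+1)}{200\sqrt{Nn}},\qquad Nn=256n^5.\tag{10}$$

*Large $\Delta$.* Take $T_0=T^{(L)}$ from (9), with $\alpha=\frac12$. Place a nearly extremal family for $T_0$ in each of the $N$ blocks. This gives
$$\Delta_E(Nm)\ge\sqrt N\,\Delta_{T_0}(m)\ge c\sqrt L\sqrt{Nm}.\tag{11}$$

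Enumerate all the resulting spaces as $E_1,E_2,\dots$. Let $E$ be the completion of their algebraic direct sum, with the structure defined by all $\Phi_c$ with $c$ finitely supported and $\sum c_b^2\le1$. Each $E_b$ embeds completely isometrically, and
$$\max_b\|x_b\|\le\|x\|_E\le\sqrt2\max_b\|x_b\|.$$
In particular the coordinate projections are contractive. So $\Lambda_E\ge\Lambda_{E_b}$ and $\Delta_E\ge\Delta_{E_b}$ for all $b$.

Given $k$ vectors, partition them into sets $I_b$ according to a largest coordinate. Lemma 6 with $c_b=\sqrt{|I_b|/k}$ gives $\psi_E(k)\le10\sqrt{2k}\le15\sqrt k$.

Since $\Lambda_E$ is nonincreasing, (10) gives $\Lambda_E(n)\ge c\log(n+1)/\sqrt n$ for all $n$. Theorem 1(a) gives the matching upper bound. Finally, (11) shows that $\Delta_E(n)/\sqrt n$ is unbounded. ∎
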